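\documentclass[11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\A}{\mc A}
\newcommand{\B}{\mc B}
\newcommand{\E}{\mc E}
\newcommand{\Q}{\mc Q}
\newcommand{\X}{\mc X}
\newcommand{\Y}{\mc Y}
\newcommand{\Z}{\mc Z}
\newcommand{\FO}{\mr{FO}}
\newcommand{\Cnt}{\mr{Cnt}}
\newcommand{\Reg}{\mr{Reg}}
\newcommand{\FOC}{\FO(\Cnt)}
\newcommand{\FOR}{\FO({<},\Reg)}
\newcommand{\tp}{\mr{tp}}
\newcommand{\col}{\mr{col}}

\begin{document}

\title{An Equi-Rank Homomorphism Preservation Theorem\\ with Order or Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

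\begin{abstract}
Rossman proved that a first-order sentence preserved under homomorphisms on finite structures is equivalent on finite structures to an existential-positive sentence. His three proofs increase the quantifier-rank non-elementarily, polynomially, and not at all. We show that no increase is needed even when the sentence uses a linear order together with quantifiers for arbitrary regular languages, or else uses arbitrary counting quantifiers. The result holds in interpolation form, where the given sentence need not itself be preserved under homomorphisms. For order-invariant first-order sentences of rank $k$, this improves a bound of $\widetilde O(k^3)$ to $k$. For interpolation, it improves a non-elementary bound to $k$, already in plain first-order logic. The proof is a self-contained induction using products and amalgamated sums.
\end{abstract}

\tableofcontents

\section{Introduction}

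The Homomorphism Preservation Theorem says that the first-order sentences preserved under homomorphisms are, up to equivalence, the existential-positive ones. Its relatives, the theorems of {\L}o\'s--Tarski and Lyndon, fail when only finite structures are considered \cite{Tait,AG}. Rossman \cite{R08} showed that this one survives. His proof raises a quantitative question: if the given sentence has quantifier-rank $k$, what rank is needed for the existential-positive sentence?

Three proofs of the finite theorem are known, and each has a different strength. The model-theoretic proof \cite{R08} yields an interpolation theorem, but its bound on the rank is non-elementary. The proof by circuit lower bounds \cite{R17} gives $k^{O(1)}$, which Kush and Rossman \cite{KR} sharpened to $\widetilde O(k^3)$. Since a circuit can hard-wire a linear order, that argument also applies to order-invariant sentences. The most recent proof \cite{R25} uses a Cai--F\"urer--Immerman construction to reach the optimal bound $k$, for the preservation theorem in plain first-order logic.

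In this paper we obtain interpolation, a built-in order and the optimal rank simultaneously. We also allow quantifiers, such as parity and majority, that lie beyond the reach of $\mr{AC}^0$ lower bounds. The table compares our bounds with the best earlier ones that we know of. A dash means that we know of no earlier theorem over all finite structures, with any bound.

\begin{center}
\begin{tabular}{lcc}
\hline
Setting & Earlier bound & This paper\\
\hline
First-order logic, preservation & $k$ \cite{R25} & $k$\\
First-order logic, interpolation & non-elementary \cite{R08} & $k$\\
With order, preservation & $\widetilde O(k^3)$, via \cite{R17,KR} & $k$\\
With order and regular quantifiers, both forms & -- & $k$\\
With counting quantifiers, both forms & -- & $k$\\
\hline
\end{tabular}
\end{center}

Our results concern quantifier-rank. We do not recover the preservation of variable-width and alternation height in \cite{R25}, nor the tolerance of arbitrary numerical predicates in \cite{R17}.

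The idea of the proof is as follows. Given a structure $\A$, we look for a structure that contains $\A$ and is indistinguishable at rank $k$ from a ``shallow'' one. All structures are colored by the elements of $\A$. For each color $c$, induction supplies such a pair $\X_c,\Y_c$ for rank $k-1$, in which exactly one element has color $c$ and that element is named. In the product of all the $\X_c$, \emph{every} element of color $c$ has the named element as its $c$-th coordinate. So a first quantifier that ranges over color $c$ does not help to detect the replacement of the factor $\X_c$ by $\Y_c$. This replacement depends on $c$, and we remove the dependence by taking a suitable sum of products.

\paragraph{Related Work.}
The plan of passing through indistinguishable co-retracts is from \cite{R08}; Abramsky and Reggio \cite{AR} study it axiomatically. Our composition lemmas are of the Feferman--Vaught kind \cite{FV}, and our treatment of regular quantifiers uses standard facts about finite monoids \cite{BIS,Str}. The even/odd split in Section~\ref{sec:counting} echoes the construction of Cai, F\"urer and Immerman \cite{CFI} and its use in \cite{Rob,R25}. Preservation on sparse classes is a separate line of work \cite{ADK,DE}; within it, Harwath, Heimberg and Schweikardt \cite{HHS} handle modular counting on structures of bounded degree. Ding \cite{Ding} proves an equi-rank theorem for the fluted fragment.

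\paragraph{Outline.}
Section~\ref{sec:prelim1} defines the logics, and Section~\ref{sec:hpt} states the results. Section~\ref{sec:prelim2} introduces types, and Section~\ref{sec:ops} shows how they behave under products and sums. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:comparison} compares the method with earlier ones and removes the blow-up from the co-retract theorem of \cite{R08}. Section~\ref{sec:conclusion} gives lower bounds on ordered structures and discusses the limits of the result.

\section{Preliminaries, I}\label{sec:prelim1}

\subsection{Structures and Homomorphisms}

Fix a finite relational signature $\sigma$ whose symbols have positive arity. \textbf{All structures are finite.} They are also nonempty, except that the auxiliary colored structures of Sections~\ref{sec:prelim2}--\ref{sec:proof} may be empty. We write $\A[S]$ for the substructure of $\A$ induced on $S$. A \emph{graph} is a structure with a single symmetric irreflexive binary relation.

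A \emph{homomorphism} is a map that sends each tuple of each $\sigma$-relation to a tuple of the same relation. We write $\A\to\B$ if one exists. We call $\A$ a \emph{retract} of $\X$, and $\X$ a \emph{co-retract} of $\A$, if there are homomorphisms $\A\to\X\to\A$ whose composition is the identity. The first of them is then an embedding.

An \emph{ordered structure} is a structure together with a linear order $<$ on its universe. Homomorphisms are never required to respect the order.

\subsection{First-Order Logic and Two Extensions}

\emph{Existential-positive} formulas are built from atomic $\sigma$-formulas, equalities and the constants true and false, using $\wedge$, $\vee$ and $\exists$. They do not mention $<$. The \emph{quantifier-rank}, or \emph{rank}, of a formula is the depth to which its quantifiers are nested. Up to equivalence there are finitely many first-order sentences of each rank \cite{Lib}.

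Each language $L\subseteq(\{0,1\}^t)^*$ gives a quantifier $Q_L$. To evaluate
\[
  Q_L\,y\ (\varphi_1,\dots,\varphi_t)
\]
in an ordered structure, list the elements $y$ in increasing order and write down, for each, the vector of truth values of $\varphi_1,\dots,\varphi_t$. The formula is true if the resulting word is in $L$. Its rank is one more than the largest rank of a $\varphi_i$. A language is \emph{commutative} if it is closed under permuting the letters of a word. The quantifiers $\exists$ and $\forall$ are given by languages that are both commutative and regular.

\begin{df}
The following logics are built from atomic formulas by Boolean connectives and quantifiers $Q_L$.
\begin{itemize}
\item In $\FOR$, the atoms $x<y$ are allowed, and every $L$ is regular.
\item In $\FOC$, the atoms $x<y$ are not allowed, and every $L$ is commutative.
\end{itemize}
\end{df}

The logic $\FOR$ contains first-order logic with order, modular counting, and the monoid quantifiers of \cite{BIS}. The logic $\FOC$ contains every unary generalized quantifier, for example ``at least $m$'', ``most'' and ``equally many''. The truth of its formulas does not depend on the order.

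\section{The Homomorphism Preservation Theorem}\label{sec:hpt}

\begin{df}
A sentence $\Phi$ is \emph{preserved under homomorphisms} if $\X\models\Phi$ and $\X\to\Y$ imply $\Y\models\Phi$, for all (finite) ordered structures $\X$ and $\Y$.
\end{df}

The identity map is a homomorphism between any two orderings of one structure. Hence such a sentence is order-invariant: it defines a class of unordered structures. Order-invariant first-order logic is strictly more expressive than first-order logic, by an example of Gurevich (see \cite{Lib}).

The best known form of the main theorem of \cite{R17} is the following.

\begin{thm}[Rossman \cite{R25}]\label{thm:old}
A first-order $\sigma$-sentence of quantifier-rank $k$ that is preserved under homomorphisms on finite structures is equivalent on finite structures to an existential-positive sentence of quantifier-rank at most $k$.
\end{thm}

Our main result keeps this conclusion under a much weaker hypothesis. Throughout this section, $k\ge1$.

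\begin{thm}[Equi-Rank Preservation with Order or Counting]\label{thm:main}
Let $\Phi$ be a sentence of $\FOR$ or of $\FOC$ of quantifier-rank at most $k$. If $\Phi$ is preserved under homomorphisms on finite structures, then it is equivalent on finite structures to an existential-positive sentence of quantifier-rank at most $k$.
\end{thm}

This is the case of the next theorem in which $\mathsf P$ and $\mathsf Q$ are both the class defined by $\Phi$.

\begin{thm}[Equi-Rank Interpolation]\label{thm:interpolation}
Let $\Phi$ be a sentence of $\FOR$ or of $\FOC$ of quantifier-rank at most $k$. Let $\mathsf P$ and $\mathsf Q$ be classes of finite structures such that, for all $\A,\B$ and all ordered $\X$,
\[
  (\A\in\mathsf P\text{ and }\A\to\X)\Longrightarrow\X\models\Phi,
  \qquad
  (\X\models\Phi\text{ and }\X\to\B)\Longrightarrow\B\in\mathsf Q.
\]
Then some existential-positive sentence of quantifier-rank at most $k$ is true throughout $\mathsf P$ and false on every finite structure outside $\mathsf Q$.
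\end{thm}

Here $\Phi$ need not be preserved under homomorphisms, or even order-invariant. For example, suppose that $\Phi$ solves a promise constraint satisfaction problem: it is false whenever $\X\to\mc H_1$ and true whenever $\X\not\to\mc H_2$. Taking $\mathsf P=\{\A:\A\not\to\mc H_2\}$ and $\mathsf Q=\{\B:\B\not\to\mc H_1\}$ shows that an existential-positive sentence of no greater rank solves the same problem.

Both theorems follow from one construction.

\begin{thm}\label{thm:pair}
For every finite structure $\A$ there is an existential-positive sentence $\Psi_{\A,k}$ of quantifier-rank at most $k$, true in $\A$, with the following property. For every sentence $\Phi$ of $\FOR$ or of $\FOC$ of quantifier-rank at most $k$, there are finite ordered structures $\X$ and $\Y$ such that
\begin{enumerate}[\quad\normalfont(a)]
\item $\A$ is a retract of $\X$,
\item $\X\models\Phi$ if and only if $\Y\models\Phi$, and
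\item $\Y\to\B$ whenever $\B\models\Psi_{\A,k}$.
\end{enumerate}
If $\A$ is a graph, then so are $\X$ and $\Y$. For $\FOC$, one pair $\X,\Y$ serves for all $\Phi$ of rank at most $k$, and each has at most $n2^{n^k}$ elements, where $n$ is the size of $\A$.
\end{thm}

\section{Preliminaries, II}\label{sec:prelim2}

\subsection{Words}

We treat the two logics together by working in a \emph{mode}, which is either $\Cnt$ or $\Reg_m$ for some $m\ge1$. A formula is \emph{admissible} in mode $\Cnt$ if it belongs to $\FOC$. It is admissible in mode $\Reg_m$ if it belongs to $\FOR$ and each of its languages is recognized by a monoid with at most $m$ elements. Every formula of either logic is admissible in some mode. Fix a mode.

For words $u,v$ over an alphabet $\Sigma$, define $u\approx v$ as follows.
\begin{itemize}
\item In mode $\Cnt$: each letter occurs equally often in $u$ and in $v$.
\item In mode $\Reg_m$: $h(u)=h(v)$ for every homomorphism $h$ from $\Sigma^*$ to a monoid with at most $m$ elements.
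\end{itemize}
A \emph{substitution} replaces each letter by a fixed, possibly empty, word. The following properties are immediate from the definition.
\begin{enumerate}[\quad(W1)]
\item If $u\approx u'$ and $v\approx v'$, then $uv\approx u'v'$.
\item If $u\approx v$ and $g$ is a substitution, then $g(u)\approx g(v)$.
\item Every language occurring in an admissible formula is a union of $\approx$-classes.
\item In mode $\Reg_m$, there are finitely many $\approx$-classes over a finite alphabet.
\end{enumerate}

\subsection{Colored Structures and Types}

Until the end of Section~\ref{sec:proof}, fix a structure $\A$. Denote its universe by $C$, call its elements \emph{colors}, and order them arbitrarily. A \emph{colored structure} is an ordered structure $\X$ with a homomorphism $\col:\X\to\A$ such that $\col(x)<\col(y)$ implies $x<y$. The elements of color $c$ form the \emph{fiber} over $c$. The identity map makes $\A$ and its induced substructures into colored structures.

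\begin{df}
Let $\bar x$ be a tuple in a colored structure $\X$. Its \emph{atomic type} $\tp_0(\X,\bar x)$ records the colors of its entries and the equalities and $\sigma$-relations among them. In mode $\Reg_m$, but not in mode $\Cnt$, it also records their order. If $y_1<\dots<y_p$ are the elements of $\X$, let
\begin{align*}
  w_k(\X,\bar x)&=\tp_k(\X,\bar xy_1)\cdots\tp_k(\X,\bar xy_p),\\
  \tp_{k+1}(\X,\bar x)&=\big(\tp_k(\X,\bar x),\ \text{the $\approx$-class of }w_k(\X,\bar x)\big).
\end{align*}
Thus $w_k(\X,\bar x)$ is a word whose letters are types. We write $w_k^c(\X,\bar x)$ for the part of it contributed by the fiber over $c$.
\end{df}

Below, ``determines'' always refers to a function that is the same for all colored structures. Such functions are extended arbitrarily to arguments that never occur.

\begin{la}\label{la:types}\
\begin{enumerate}[\quad\normalfont(a)]
\item $\tp_k(\X,\bar x)$ determines which admissible formulas of rank at most $k$ hold of $\bar x$.
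\item For fixed indices $i_1,\dots,i_p$, repetitions allowed, the type $\tp_k(\X,x_1\dots x_\ell)$ determines the type $\tp_k(\X,x_{i_1}\dots x_{i_p})$.
\item $w_k(\X,\bar x)\approx w_k(\Y,\bar y)$ if and only if $w_k^c(\X,\bar x)\approx w_k^c(\Y,\bar y)$ for all $c\in C$.
\item In mode $\Reg_m$, there are finitely many types for each $k$ and each length of tuple. In mode $\Cnt$, types do not depend on the order within the fibers.
\end{enumerate}
\end{la}

\begin{proof}
(a) Use induction on $k$. Atomic formulas and connectives are immediate. For a formula $Q_L\,y\,(\varphi_1,\dots,\varphi_t)$ of rank at most $k+1$, the truth values of the $\varphi_i$ at $\bar xy$ are a function $g$ of $\tp_k(\X,\bar xy)$. The quantifier therefore reads the word $g(w_k(\X,\bar x))$. Apply (W2) and (W3).

(b) This is clear for $k=0$. The statement for $k$, applied to the indices $i_1,\dots,i_p,\ell+1$, gives a substitution that carries $w_k(\X,x_1\dots x_\ell)$ to $w_k(\X,x_{i_1}\dots x_{i_p})$. The statement for $k+1$ follows by (W2).

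(c) The word $w_k$ is the concatenation of the words $w_k^c$ in the order of the colors. Conversely, $w_k^c$ is obtained from $w_k$ by erasing the letters whose last entry has a color other than $c$. Apply (W1) and (W2).

(d) Use induction on $k$. For the first statement, apply (W4). For the second, note that reordering the fibers only permutes the letters of $w_k$.
\end{proof}

\section{Products and Sums}\label{sec:ops}

\subsection{Structures with Named Elements}

Let $S\subseteq C$, and let $\bar s$ list $S$ in increasing order. An \emph{$S$-structure} is a colored structure in which the fiber over each $s\in S$ is $\{s\}$, and whose substructure induced on $S$ is $\A[S]$. Both $\A$ and $\A[S]$ are $S$-structures. We abbreviate $S\cup\{c\}$ to $S+c$. Every $(S+c)$-structure is an $S$-structure.

\begin{df}
For $S$-structures $\X$ and $\Y$, write $\X\equiv_k^S\Y$ if $\tp_k(\X,\bar s)=\tp_k(\Y,\bar s)$. For $k\ge1$ and $c\in C\setminus S$, write $\X\equiv_k^{S,c}\Y$ if
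\[
  \X\equiv_{k-1}^S\Y
  \quad\text{and}\quad
  w_{k-1}^c(\X,\bar s)\approx w_{k-1}^c(\Y,\bar s).
\]
\end{df}

Informally, $\equiv_k^{S,c}$ is equivalence at rank $k$ when the outermost quantifier ranges only over color $c$. Part (b) of the next lemma is the step that gains one quantifier.

\begin{la}\label{la:gain}
Let $k\ge1$ and $S\ne C$.
\begin{enumerate}[\quad\normalfont(a)]
\item $\X\equiv_k^S\Y$ if and only if $\X\equiv_k^{S,c}\Y$ for all $c\in C\setminus S$.
\item If $c\notin S$ and $\X,\Y$ are $(S+c)$-structures with $\X\equiv_{k-1}^{S+c}\Y$, then $\X\equiv_k^{S,c}\Y$.
\end{enumerate}
\end{la}

\begin{proof}
If the fiber over $c$ is $\{c\}$, then $w_{k-1}^c(\X,\bar s)$ is the single letter $\tp_{k-1}(\X,\bar sc)$.

(a) Either side implies $\X\equiv_{k-1}^S\Y$, since $S\ne C$. By Lemma~\ref{la:types}(b), this implies that the single letters for the colors $c\in S$ agree. Now apply Lemma~\ref{la:types}(c).

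(b) By Lemma~\ref{la:types}(b), the hypothesis gives both $\tp_{k-1}(\X,\bar s)=\tp_{k-1}(\Y,\bar s)$ and $\tp_{k-1}(\X,\bar sc)=\tp_{k-1}(\Y,\bar sc)$. These are the two required conditions.
\end{proof}

\subsection{The Two Operations}

\begin{df}
Let $\X$ and $\Z$ be $S$-structures.
\begin{itemize}
\item The \emph{product} $\X\times\Z$ consists of the pairs $(x,z)$ with $\col(x)=\col(z)$. Each pair receives this common color, and pairs are ordered lexicographically. A tuple of pairs is in a relation if both of its projections are. For $s\in S$, we identify $(s,s)$ with $s$.
\item The \emph{sum} $\X\oplus\Z$ is the union of copies of $\X$ and $\Z$ that intersect exactly in $S$. Each relation is the union of the two corresponding relations. Elements are ordered first by color. The fiber over $c\notin S$ is the fiber of $\X$ followed by the fiber of $\Z$.
\end{itemize}
\end{df}

Both results are $S$-structures. The projections of a product are homomorphisms that fix $S$ pointwise. Each summand is an induced ordered substructure of a sum, because both summands induce $\A[S]$ on $S$. Up to isomorphism, $\oplus$ is associative and has neutral element $\A[S]$. Both operations take graphs to graphs.

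\begin{la}\label{la:composition}
Let $\sim$ be one of the relations $\equiv_k^S$ or $\equiv_k^{S,c}$. If $\X\sim\X'$ and $\Z\sim\Z'$, then $\X\times\Z\sim\X'\times\Z'$ and $\X\oplus\Z\sim\X'\oplus\Z'$.
\end{la}

\begin{proof}
\emph{Products.} Let $\bar y$ be a tuple in $\X\times\Z$ with projections $\bar x$ and $\bar z$. We show by induction on $k$ that $\tp_k(\X,\bar x)$ and $\tp_k(\Z,\bar z)$ determine $\tp_k(\X\times\Z,\bar y)$. For $k=0$, this follows from the definition of the product.

Assume the statement for $k$, and let $f$ be the function it provides for tuples one entry longer than $\bar y$. For words $u=a_1\cdots a_p$ and $v=b_1\cdots b_q$, put
\[
  u\otimes v=f(a_1,b_1)\cdots f(a_1,b_q)\ \cdots\ f(a_p,b_1)\cdots f(a_p,b_q).
\]
Since the order is lexicographic, for every color $c$ we have
\begin{equation}\label{eq:product}
  w_k^c(\X\times\Z,\bar y)=w_k^c(\X,\bar x)\otimes w_k^c(\Z,\bar z).
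\end{equation}
The operation $\otimes$ respects $\approx$. Indeed, for fixed $v$, the map $u\mapsto u\otimes v$ is a substitution. For fixed $u$, the word $u\otimes v$ is a concatenation of images of $v$ under substitutions. So (W1) and (W2) apply. By \eqref{eq:product} and Lemma~\ref{la:types}(c), the statement holds for $k+1$.

Taking $\bar y=\bar s$ proves the lemma for products and $\equiv_k^S$. The case of $\equiv_k^{S,c}$ follows from the case of $\equiv_{k-1}^S$ together with \eqref{eq:product} at level $k-1$.

\medskip
\emph{Sums.} Let $\bar y$ be a tuple in $\X\oplus\Z$. Call an entry \emph{left} if it lies in $\X$, and \emph{right} otherwise. Let $\bar x$ and $\bar z$ be the subtuples of left and right entries. We show by induction on $k$ that, for each fixed pattern of left and right positions, $\tp_k(\X,\bar s\bar x)$ and $\tp_k(\Z,\bar s\bar z)$ determine $\tp_k(\X\oplus\Z,\bar s\bar y)$.

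For $k=0$, the colors show which entries belong to $S$, and which elements of $S$ they are. An atomic statement whose arguments all lie in one summand is decided by the atomic type in that summand. Any other atomic statement has an argument outside $S$ in each summand. It is false if it is an equality or a $\sigma$-relation. If it is an order comparison, it is decided by the colors and the pattern.

Assume the statement for $k$. For $c\notin S$, the fiber over $c$ consists of left elements followed by right elements. Hence
\begin{equation}\label{eq:sum}
  w_k^c(\X\oplus\Z,\bar s\bar y)
  =g\big(w_k^c(\X,\bar s\bar x)\big)\ g'\big(w_k^c(\Z,\bar s\bar z)\big),
\end{equation}
where $g$ and $g'$ are letter-to-letter substitutions given by the induction hypothesis. Apart from the pattern, $g$ depends only on $\tp_k(\Z,\bar s\bar z)$, and $g'$ only on $\tp_k(\X,\bar s\bar x)$. For $c\in S$, the word $w_k^c(\X\oplus\Z,\bar s\bar y)$ is a single letter, which is determined by $\tp_k(\X\oplus\Z,\bar s\bar y)$ according to Lemma~\ref{la:types}(b). By (W1), (W2) and Lemma~\ref{la:types}(c), the statement holds for $k+1$.

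Taking $\bar y$ empty proves the lemma for sums and $\equiv_k^S$. The case of $\equiv_k^{S,c}$ follows from the case of $\equiv_{k-1}^S$ together with \eqref{eq:sum} at level $k-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove a version of Theorem~\ref{thm:pair} with named elements, by induction on $k$. The two logics share the first half of the inductive step (Section~\ref{sec:step}) and differ in the choice of a sum (Sections~\ref{sec:counting} and~\ref{sec:order}).

\subsection{Full and Shallow Structures}

Take a variable $v_c$ for each color $c$. Let $\delta_S$ be the conjunction of all atoms $R(v_{s_1},\dots,v_{s_r})$ such that $s_1,\dots,s_r\in S$ and $(s_1,\dots,s_r)\in R^\A$. Define
\[
  \psi_0^S=\delta_S,
  \qquad
  \psi_k^S=\delta_S\wedge\bigwedge_{c\in C\setminus S}\exists v_c\ \psi_{k-1}^{S+c}\quad(k\ge1).
\]
The formula $\psi_k^S$ is existential-positive, has rank at most $k$, and has its free variables among the $v_s$ with $s\in S$. It holds in $\A$ under the assignment $v_s\mapsto s$. We set $\Psi_{\A,k}=\psi_k^\emptyset$.

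\begin{df}
An $S$-structure $\X$ is \emph{full} if there is a homomorphism $\iota:\A\to\X$ such that $\col\circ\iota$ is the identity. An $S$-structure $\Y$ is \emph{$(k,S)$-shallow} if, for every structure $\B$, every map $b$ from $S$ to $\B$ with $\B\models\psi_k^S(b)$ extends to a homomorphism $\Y\to\B$.
\end{df}

\begin{la}\label{la:closure}\
\begin{enumerate}[\quad\normalfont(a)]
\item A product of full $S$-structures is full. A sum with at least one full summand is full.
\item $\A[S]$ is $(k,S)$-shallow, and a sum of $(k,S)$-shallow structures is $(k,S)$-shallow.
\item Let $k\ge1$ and $c\notin S$. If an $S$-structure $\Y$ has a homomorphism fixing $S$ pointwise to a $(k-1,S+c)$-shallow structure $\Y'$, then $\Y$ is $(k,S)$-shallow.
\end{enumerate}
\end{la}

\begin{proof}
(a) For a product, take the tuple of the maps $\iota$. For a sum, compose $\iota$ with the inclusion of the full summand.

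(b) The first statement holds because $\psi_k^S$ implies $\delta_S$. For the second, the extensions of $b$ to the summands agree on $S$. Every tuple of a relation of the sum lies in one summand, so the union of these extensions is a homomorphism.

(c) If $\B\models\psi_k^S(b)$, then $b$ extends to a map $b'$ on $S+c$ with $\B\models\psi_{k-1}^{S+c}(b')$. Extend $b'$ to a homomorphism $\Y'\to\B$, and compose with $\Y\to\Y'$.
\end{proof}

\begin{prop}\label{prop:main}
In every mode, for all $k\ge0$ and $S\subseteq C$, there are $S$-structures $\X$ and $\Y$ such that $\X$ is full, $\Y$ is $(k,S)$-shallow, and $\X\equiv_k^S\Y$. Both are built from induced substructures of $\A$ by products and sums.
\end{prop}

If $k=0$ or $S=C$, take $\X=\A$ and $\Y=\A[S]$. In the first case, $\bar s$ has the same atomic type in both structures. In the second case, the structures are equal. The next three subsections treat the remaining case.

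\subsection{The Inductive Step}\label{sec:step}

Let $k\ge1$, and suppose that $D=C\setminus S$ is nonempty. For each $c\in D$, let $\X_c$ and $\Y_c$ be the pair given by the induction hypothesis for $k-1$ and $S+c$. Regard them as $S$-structures. For $T\subseteq D$, define
\[
  \Q_T=\prod_{c\in D}\Z_c,
  \qquad\text{where }
  \Z_c=\begin{cases}\Y_c&\text{if }c\in T,\\ \X_c&\text{if }c\notin T.\end{cases}
\]
The order and bracketing of the factors are the same for all $T$. These structures have three properties.
\begin{enumerate}[\quad(Q1)]
\item $\Q_\emptyset$ is full.
\item $\Q_T$ is $(k,S)$-shallow whenever $T\ne\emptyset$.
\item $\Q_T\equiv_k^{S,c}\Q_{T\triangle\{c\}}$ for all $T\subseteq D$ and $c\in D$, where $\triangle$ is symmetric difference.
\end{enumerate}
Property (Q1) is Lemma~\ref{la:closure}(a). For (Q2), choose $c\in T$ and apply Lemma~\ref{la:closure}(c) to the projection $\Q_T\to\Y_c$. For (Q3), Lemma~\ref{la:gain}(b) gives $\X_c\equiv_k^{S,c}\Y_c$. The two products differ only in this factor, so Lemma~\ref{la:composition} applies.

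It remains to form two sums of the $\Q_T$ that are $\equiv_k^{S,c}$-equivalent for every $c\in D$ at once, such that $\Q_\emptyset$ occurs in the first sum and not in the second.

\subsection{Counting Quantifiers}\label{sec:counting}

In mode $\Cnt$, let
\[
  \X=\bigoplus_{T\subseteq D,\ |T|\text{ even}}\Q_T,
  \qquad
  \Y=\bigoplus_{T\subseteq D,\ |T|\text{ odd}}\Q_T.
\]
By (Q1), (Q2) and Lemma~\ref{la:closure}, $\X$ is full and $\Y$ is $(k,S)$-shallow. By Lemma~\ref{la:types}(d), the order of the summands has no effect on types.

Fix $c\in D$. The map $T\mapsto T\triangle\{c\}$ is a bijection from the even subsets of $D$ to the odd ones. By (Q3), it matches each summand of $\X$ with a $\equiv_k^{S,c}$-equivalent summand of $\Y$. So $\X\equiv_k^{S,c}\Y$ by Lemma~\ref{la:composition}. As $c$ was arbitrary, Lemma~\ref{la:gain}(a) gives $\X\equiv_k^S\Y$. This proves Proposition~\ref{prop:main} in mode $\Cnt$.

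We also record the size of the construction. Let $n=|C|$. We claim that every fiber at level $k$ has at most $2^{n^k-1}$ elements. In the base cases, fibers have at most one element. In the inductive step, there are at most $2^{n-1}$ summands, each with at most $n$ factors, and
\begin{equation}\label{eq:size}
  2^{n-1}\big(2^{n^{k-1}-1}\big)^n=2^{n^k-1}.
\end{equation}

\begin{ex}
Let $\A$ be a triangle. For $k=1$ and $S=\{c\}$, the pair consists of the triangle and the three-vertex path centered at $c$. For $k=2$ and $S=\emptyset$, the graph $\X$ consists of a triangle, three disjoint edges and three isolated vertices. The graph $\Y$ consists of three paths on three vertices and three isolated vertices.
\end{ex}

\subsection{Order and Regular Quantifiers}\label{sec:order}

In mode $\Reg_m$, the summands cannot be permuted. On the other hand, there are only finitely many types. We use the following standard fact about the minimal ideal of a finite monoid, and include its proof.

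\begin{la}\label{la:monoid}
For every finite monoid $M$ there are $e\in M$ and $N\ge1$ such that $(eae)^N=e$ for all $a\in M$.
\end{la}

\begin{proof}
Choose $N$ so that every $N$-th power is idempotent; $N=|M|!$ will do. Choose an idempotent $e$ for which $|eMe|$ is least. Given $a$, let $f=(eae)^N$. Then $f$ is idempotent and $ef=fe=f$, so $fMf\subseteq eMe$. By minimality, these two sets are equal. In particular $e\in fMf$, which gives $fe=e$. Hence $f=e$.
\end{proof}

Let $M$ be the set of $\equiv_k^S$-classes of finite sums of copies of the structures $\Q_{\{c\}}$, $c\in D$. We include the empty sum $\A[S]$. By Lemmas~\ref{la:types}(d) and~\ref{la:composition}, $M$ is a finite monoid under $\oplus$. Take $e$ and $N$ from Lemma~\ref{la:monoid}, and let $\E$ be one of these sums whose class is $e$. Writing $N\cdot\Z$ for the sum of $N$ copies of $\Z$, put
\[
  \X=N\cdot(\E\oplus\Q_\emptyset\oplus\E),
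  \qquad
  \Y=\E.
\]
By (Q1), (Q2) and Lemma~\ref{la:closure}, $\X$ is full and $\Y$ is $(k,S)$-shallow. For each $c\in D$,
\[
  \X\ \equiv_k^{S,c}\ N\cdot(\E\oplus\Q_{\{c\}}\oplus\E)\ \equiv_k^S\ \E.
\]
The first equivalence follows from (Q3) and Lemma~\ref{la:composition}. The second is the identity $(eae)^N=e$, where $a$ is the class of $\Q_{\{c\}}$. Since $\equiv_k^S$ refines $\equiv_k^{S,c}$, we have $\X\equiv_k^{S,c}\Y$ for every $c\in D$. Lemma~\ref{la:gain}(a) gives $\X\equiv_k^S\Y$. This completes the proof of Proposition~\ref{prop:main}.\qed

\subsection{Deduction of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Choose a mode in which $\Phi$ is admissible, using mode $\Cnt$ for $\FOC$. Apply Proposition~\ref{prop:main} with $S=\emptyset$, and forget the colors. Fullness gives (a), with $\col$ as the retraction. Lemma~\ref{la:types}(a) gives (b), and shallowness gives (c).

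The structure $\X$ is nonempty. So is $\Y$: we may assume $m\ge2$ in mode $\Reg_m$, and then $\exists x\,(x=x)$ is admissible. Induced substructures, products and sums of graphs are graphs. In mode $\Cnt$, the pair does not depend on $\Phi$, and the size bound follows from \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:interpolation} and~\ref{thm:main}]
Let $\Psi$ be the disjunction of the sentences $\Psi_{\A,k}$ over $\A\in\mathsf P$. Only finitely many of these are inequivalent, so we may take $\Psi$ to be an existential-positive sentence of rank at most $k$. It is true throughout $\mathsf P$.

Suppose that $\B\models\Psi_{\A,k}$ for some $\A\in\mathsf P$, and take $\X$ and $\Y$ from Theorem~\ref{thm:pair}. Since $\A\to\X$, we have $\X\models\Phi$. Hence $\Y\models\Phi$. Since $\Y\to\B$, we conclude that $\B\in\mathsf Q$. This proves Theorem~\ref{thm:interpolation}. Theorem~\ref{thm:main} follows by taking $\mathsf P=\mathsf Q$ to be the class defined by $\Phi$.
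\end{proof}

\section{Comparison with Earlier Methods}\label{sec:comparison}

The proofs in \cite{R17} and \cite{R25} both bound the tree-depth of the minimal models of a homomorphism-preserved sentence. The first uses lower bounds for colored subgraph isomorphism, and the second uses a Cai--F\"urer--Immerman pair. Our proof does not use minimal models. It passes from an arbitrary structure to a shallow one through a single indistinguishable pair, which is why it gives interpolation.

In this respect it is closer to \cite{R08}. Write $\A\equiv_{\FO(k)}\B$, respectively $\A\equiv_{\exists^+\FO(k)}\B$, if $\A$ and $\B$ agree on all first-order, respectively existential-positive, $\sigma$-sentences of rank at most $k$. The central construction of \cite{R08} assigns to each finite $\A$ a finite co-retract $\Gamma_k(\A)$ such that
\[
  \A\equiv_{\exists^+\FO(\beta(k))}\B\ \Longrightarrow\ \Gamma_k(\A)\equiv_{\FO(k)}\Gamma_k(\B),
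\]
for a non-elementary function $\beta$. As noted in \cite[Section~8]{R17}, the circuit method leaves this bound unchanged. Theorem~\ref{thm:pair} reduces it to $\beta(k)=k$.

\begin{cor}
For every $k\ge1$ there is an operation $\Gamma_k$ that assigns to each finite structure a finite co-retract of it, such that
\[
  \A\equiv_{\exists^+\FO(k)}\B\ \Longrightarrow\ \Gamma_k(\A)\equiv_{\FO(k)}\Gamma_k(\B).
\]
\end{cor}

\begin{proof}
Let $\mathsf Y(\A)$ be the class of structures that have a homomorphism to every finite model of the existential-positive sentences of rank at most $k$ true in $\A$. Choose one member of $\mathsf Y(\A)$ from each of the finitely many $\equiv_{\FO(k)}$-classes that meet it. Let $\Z(\A)$ be the disjoint union of $k$ copies of each chosen structure. We make these choices depend only on $\mathsf Y(\A)$, so that $\A\equiv_{\exists^+\FO(k)}\B$ implies $\Z(\A)=\Z(\B)$.

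Let $\X,\Y$ be the pair given by Theorem~\ref{thm:pair} for $\FOC$, without their orders, and set $\Gamma_k(\A)=\X\sqcup\Z(\A)$. This is a co-retract of $\A$, because $\X$ is one and $\Z(\A)\to\A$. By part (c) of the theorem, $\Y\in\mathsf Y(\A)$. So $\X$ is $\equiv_{\FO(k)}$-equivalent to one of the chosen structures.

By the Ehrenfeucht--Fra\"{\i}ss\'e game, disjoint union respects $\equiv_{\FO(k)}$, and $k+1$ disjoint copies of a structure are equivalent to $k$ copies. Therefore $\Gamma_k(\A)\equiv_{\FO(k)}\Z(\A)$, and the corollary follows.
\end{proof}

\section{Lower Bounds and the Limits of Preservation}\label{sec:conclusion}

Read in the other direction, our results are exact lower bounds on quantifier-rank. A \emph{core} is a structure with no smaller retract. For a core $\mc M$, the class $\{\B:\mc M\to\B\}$ is definable by an existential-positive sentence of rank $k$ if and only if the Gaifman graph of $\mc M$ has tree-depth at most $k$ \cite{R08}. Combining this with Theorem~\ref{thm:main} gives the following.

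\begin{cor}
For every core $\mc M$, the least rank of a sentence of $\FOR$, or of $\FOC$, that defines $\{\B:\mc M\to\B\}$ on all finite ordered structures is the tree-depth of the Gaifman graph of $\mc M$.
\end{cor}

This includes the colored $G$-subgraph isomorphism problem of \cite{R17}: take $\mc M$ to be $G$ with a separate unary relation for each vertex. For cliques there is also a gap version.

\begin{cor}
Let $k\ge2$. No sentence of $\FOR$ or of $\FOC$ of rank less than $k$ is true in all ordered graphs with a $k$-clique and false in all ordered $(k-1)$-colorable graphs.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:pair} to $\A=K_k$ with rank $k-1$. The graph $\X$ contains a $k$-clique. The graph $K_{k-1}$ satisfies $\Psi_{K_k,k-1}$, because the $k-1$ variables along each branch of this sentence can be given distinct values. Hence $\Y\to K_{k-1}$, and the sentence does not distinguish $\X$ from $\Y$.
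\end{proof}

For first-order logic with order, a preprint of He \cite{He} argues that defining $k$-clique exactly requires $k$ variables, and hence rank $k$. Our method says nothing about variables, and we leave open whether Theorem~\ref{thm:main} can also preserve variable-width.

Finally, two natural extensions of Theorem~\ref{thm:main} would separate complexity classes. Non-bipartiteness is preserved under homomorphisms and lies in $\mr{Logspace}$ \cite{Rei}, but it has no existential-positive definition. If the arithmetic predicate $\mr{BIT}$ is added to $\FOR$, the logic expresses all of uniform $\mr{NC}^1$ \cite{BIS}. If order is added to $\FOC$, the logic defines majority and all numerical predicates, and so expresses all of non-uniform $\mr{TC}^0$. A preservation theorem for either extension, with any bound on the rank, would show that the corresponding class does not contain $\mr{Logspace}$. In this sense, Theorem~\ref{thm:main} proves the arithmetic-free case of the preservation theorem for $\mr{NC}^1$ conjectured in \cite{R17}.

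\end{document}
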